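# The sharp Ambrosetti–Rabinowitz exponent for Neumann problems with superposed fractional Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Proietti Lippi, Sportelli and Valdinoci found nontrivial solutions of a superlinear Neumann problem for a superposition of fractional Laplacians. They assumed subcritical power growth and the Ambrosetti–Rabinowitz inequality $\vartheta F\le tf$ with $\vartheta>2$. Below the first eigenvalue, we prove that $\vartheta=2$ suffices for a solution of each sign. We also show that this fails for every $\vartheta<2$, already for the Laplacian. For arbitrary values of the spectral parameter, we prove that if the inequality holds with $\vartheta=2$, then an exponent $\vartheta>2$ and a growth bound are needed only on an arbitrarily sparse sequence of intervals.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. Let $\alpha\ge0$ and let $\mu$ be a finite nonnegative Borel measure on $(0,1)$, not both zero. We study

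$$-\alpha\Delta u+\int_{(0,1)}(-\Delta)^su\,d\mu(s)+u=\lambda u+f(x,u)\quad\text{in }\Omega\tag{P}$$

with the homogeneous $(\alpha,\mu)$-Neumann conditions of [DPSV]. Put $\mathcal Q=\mathbb R^{2N}\setminus(\mathbb R^N\setminus\Omega)^2$ and

$$\mathcal E(u,v)=\alpha\int_\Omega\nabla u\cdot\nabla v+\int_{(0,1)}\frac{c_{N,s}}2\iint_{\mathcal Q}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy\,d\mu(s),$$

where $c_{N,s}\asymp s(1-s)$ is the usual constant. Let $H=\mathcal H_{\alpha,\mu}(\Omega)$ be the energy space of [DPSV], with scalar product $\langle u,v\rangle=\mathcal E(u,v)+\int_\Omega uv$. Its elements are functions on $\mathcal D=\mathbb R^N$, or on $\mathcal D=\Omega$ if $\mu=0$. A *solution* is a function $u\in H$ such that

$$\langle u,v\rangle=\int_\Omega(\lambda u+f(x,u))v\qquad\text{for all }v\in H .$$

The eigenvalues of the linear problem are $1=\lambda_1\le\lambda_2\le\cdots$.

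Set $\sigma=1$ if $\alpha>0$. Otherwise fix $\sigma\in(0,1)$ with $\mu([\sigma,1))>0$. Let $2^*=2N/(N-2\sigma)$ if $N>2\sigma$, and $2^*=\infty$ otherwise. Throughout, $f$ is a Carathéodory function, and

$$F(x,t)=\int_0^tf(x,\tau)\,d\tau,\qquad \mathcal F(x,t)=tf(x,t)-2F(x,t).$$

### Known results

The classical hypotheses, from [AR], are:

* **(SC)** $|f(x,t)|\le C(1+|t|^{p-1})$ for some $p\in(2,2^*)$.
* **(AR$_\vartheta$)** $0<\vartheta F(x,t)\le tf(x,t)$ for all large $|t|$, uniformly in $x$.

Theorems 1.2 and 1.3 of [DPSV] give one nontrivial solution of (P). They assume $f=o(t)$ at $0$, (SC), (AR$_\vartheta$) with $\vartheta>2$, and $F\ge a_3|t|^{\tilde\vartheta}-a_4(x)$ with $a_3>0$, $\tilde\vartheta>2$, $a_4\in L^1$. For $\lambda\ge1$ they also assume $F\geq0$, and they replace $H$ by an auxiliary subspace. We work in $H$ for every $\lambda$.

Aikyn [A] extended this approach to superpositions of fractional $p$-Laplacians. Mugnai and Proietti Lippi [MP] treated a single fractional $p$-Laplacian with a substitute for (AR$_\vartheta$). See also [GMM] for the sum of a Laplacian and one fractional Laplacian.

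More is known for the Laplacian. The main substitutes for (AR$_\vartheta$) are:

* a power lower bound for $\mathcal F$ (Costa–Magalhães [CM]);
* quasi-monotonicity of $\mathcal F$ in $|t|$ (Jeanjean [J], Miyagaki–Souto [MS]);
* $|f/t|^q\le C\mathcal F$ with $q>N/2$ (Ding–Szulkin [DS]);
* $\mathcal F\to+\infty$ (Furtado–Silva [FS]).

See also Ke–Tang [KT]. For superlinear $f$, each condition in this list forces $\mathcal F(x,t)\to+\infty$. Without such a condition, the monotonicity trick gives a solution for almost every multiple of $f$ [J, SZ], but not for a given $f$.

### New results

Our basic hypotheses are the following.

* **(f0)** $f$ is bounded on $\Omega\times[-T,T]$ for each $T$, and $f(x,t)=o(t)$ as $t\to0$, uniformly in $x$.
* **(f1)** $F(x,t)/t^2\to+\infty$ as $|t|\to\infty$, for a.e. $x$.
* **(f2)** $\mathcal F\ge-a$ for some constant $a\ge0$.

Given (f0), condition (f2) follows from (AR$_2$). It allows $\mathcal F$ to vanish on arbitrarily long intervals, which may depend on $x$.

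**Theorem 1.** *Assume (f0)–(f2) and (SC), and let $\lambda<1$. Then (P) has a nontrivial nonnegative solution and a nontrivial nonpositive solution.*

The exponent $2$ cannot be lowered.

**Theorem 2.** *Let $0<\vartheta<2$ and $\Omega=B_2\subset\mathbb R^3$. There is a continuous $f$ satisfying (f0), (SC) and (AR$_\vartheta$), with $f(x,t)/t\to+\infty$ uniformly as $|t|\to\infty$, such that*
$$-\Delta u+u=f(x,u)\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega$$
*has no nontrivial solution of constant sign in $H^1(\Omega)$.*

To treat all $\lambda$, define
$$\phi(\rho)=\alpha\rho^2+\int\rho^{2s}d\mu(s),\qquad\mathcal G(y)=\int_0^y\frac{dz}{1+\phi(z^{1/N})},\qquad q_0=\max\Big\{1,\frac N{2\sigma}\Big\}.$$
We say that $f$ *has windows* if there are $M_k\to+\infty$ and $\varepsilon_k\downarrow0$ such that one of the following conditions holds for all $k$ and a.e. $x$.

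* **(W1)** For some fixed $\vartheta>2$ and $\eta\in(0,1]$, we have $0\le\vartheta F\le tf$ and $\mathcal G(tf)\le\varepsilon_kt^2$ for $t\in[M_k,(1+2\eta)M_k]$.
* **(W2)** For some fixed $q>q_0$, $C$ and $\eta\in(0,1]$, we have $|f/t|^q\le C(\mathcal F+a+1)$ for $t\in[M_k,(1+2\eta)M_k]$.
* **(W3)** (SC) holds, $f(x,\cdot)$ is nondecreasing on $[M_k,\infty)$, $F(x,M_k)\ge M_k^2$, and $M_kf(x,M_k)\ge(2+M_k^{-\varepsilon_k})F(x,M_k)$.

The sequence $M_k$ may be arbitrarily sparse.

**Theorem 3.** *Assume (f0)–(f2), and assume that $f(x,t)$ and $-f(x,-t)$ both have windows. Let $\lambda\in\mathbb R$.*

1. *If $\lambda$ is not an eigenvalue, or if $F\ge0$ on $\Omega\times[-t_0,t_0]$ for some $t_0>0$, then (P) has a nontrivial bounded solution.*
2. *If $f$ is odd in $t$ and satisfies (SC), then (P) has a sequence of bounded solutions whose energies tend to $+\infty$.*

**Corollary 4.** *Let $f(x,t)=k(x)g(t)$, where $k$ lies between two positive constants and $g$ is nondecreasing near $+\infty$ and near $-\infty$. Under (f0)–(f2) and (SC), statements 1 and 2 hold with no window hypothesis.*

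*Proof.* Let $G(t)=\int_0^tg$ and $\varepsilon>0$. If $tg\le(2+t^{-\varepsilon})G$ for all large $t$, then $G/t^2$ is bounded at $+\infty$, contrary to (f1). Hence (W3) holds. The same argument applies to $-g(-t)$. ∎

**Comparison with [DPSV].** We have $\phi(\rho)\ge c\rho^{2\sigma}$ for $\rho\ge1$, so (SC) implies $\mathcal G(|tf|)=o(t^2)$. Thus the hypotheses of [DPSV] imply those of Theorem 3(1), with (W1) valid along every sequence tending to infinity, after discarding finitely many terms.

Theorem 3(1) under (W1) or (W2) imposes no growth bound between the windows. On the windows, the growth condition in (W1) is weaker than (SC). For example, it reads:

* $f=o(|t|^{2^*-1})$ if $\alpha>0$ and $N\ge3$;
* $\log^+|f|=o(t^2)$ if $\alpha>0$ and $N=2$;
* $tf=o\big((t^2/\log|t|)^{N/(N-2)}\big)$ if $\alpha=0$, $d\mu=ds$ and $N\ge3$.

**An example.** Let $0<k\in L^\infty(\Omega)$ and
$$F(x,t)=\tfrac12k(x)t^2(\tau-\sin\tau),\qquad\tau=\log^+|t|.$$
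Then $\mathcal F=\frac12k(x)t^2(1-\cos\tau)$ vanishes along a sequence tending to infinity. So (AR$_\vartheta$) with $\vartheta>2$ and all four substitutes above fail. Both Theorem 1 and Theorem 3 apply, the latter through (W2).

To my knowledge, Theorems 1–3 are new even for the Laplacian. I do not know whether, under (SC), the window hypothesis can be dropped for general $f$ when $\lambda\ge1$. Theorem 2 does not exclude sign-changing solutions.

**Methods.** We do not verify the Palais–Smale or Cerami condition. Theorem 1 rests on an estimate for solutions that are joined to $0$ by an increasing path of bounded energy. Theorem 3 rests on a deformation between two moving obstacles, which was suggested by Struwe's monotonicity trick. We also use Picone's inequality, Maz'ya's truncation method, threshold orbits as in [NST], De Giorgi's iteration, and local linking [LW].

## 2. Preliminaries

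Unspecified integrals, the norms $\|\cdot\|_q$ and measures of level sets refer to $\Omega$. Inequalities between elements of $H$ hold a.e. in $\mathcal D$, and $\sup u$ is the essential supremum over $\mathcal D$. Put
$$X=H\cap L^\infty(\mathcal D),\qquad X_R=\{u\in H:|u|\le R\},$$
both with the topology of $H$.

We use two facts recorded in [DPSV, Proposition 2.1 and Section 3]: $H$ is a Hilbert space, and restriction $H\to L^q(\Omega)$ is compact for $1\le q<2^*$.

The following facts come directly from the formula for $\mathcal E$.

* Constants belong to $H$, and $\mathcal E(1,\cdot)=0$.
* Lipschitz functions of finitely many elements of $H$ belong to $H$. By truncation, $X$ is dense in $H$.
* Convergence in $H$ implies a.e. convergence in $\mathcal D$ along a subsequence.
* If $\zeta_1,\zeta_2,\zeta$ are nondecreasing Lipschitz functions vanishing at $0$, and $\zeta'\le1$, then

$$\langle\zeta_1(u),\zeta_2(u)\rangle\ge0,\qquad\|\zeta(u)\|^2\le\langle u,\zeta(u)\rangle.\tag{2.1}$$

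Call $w\in H$ a *potential* if $\langle w,v\rangle\ge0$ for all $v\ge0$. Potentials are nonnegative, by (2.1) with $\zeta(t)=\min(t,0)$. If $w$ is a potential and $w'\ge w$, then
$$\|w'\|^2\ge\|w\|^2+\|w'-w\|^2.\tag{2.2}$$

The minimum of two potentials $w_1,w_2$ is a potential. To see this, let $w$ be the element of least norm in $\{v\ge\min(w_1,w_2)\}$. It is a potential. For $z=(w-w_i)^+$, the function $w-z$ is a competitor, so $\langle w,z\rangle\le0$. Hence $\|z\|^2\le\langle w-w_i,z\rangle\le0$, and so $w=\min(w_1,w_2)$.

For measurable $E\subset\Omega$, let
$$\operatorname{cap}E=\min\{\|v\|^2:v\ge1\text{ a.e. on }E\}.$$
The minimizer $e_E$ is a potential.

All these facts also hold for the scalar product $\mathcal E(u,v)+m\int uv$ with any $m>0$.

Finally, put $V(x,t)=(2F(x,t)-a)/t^2$. Since $\partial_tV=2(\mathcal F+a)/t^3$, condition (f2) gives
$$V(x,t)\text{ is nondecreasing in }|t|\text{ on each half-line},\qquad V(x,t)\le f(x,t)/t.\tag{2.3}$$

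## 3. Proof of Theorem 1

In this section $\langle u,v\rangle=\mathcal E(u,v)+m\int uv$ for a fixed $m>0$.

### 3.1. An estimate along increasing paths

**Proposition 5.** *Let $2<p<2^*$. Let $g$ be a Carathéodory function on $\Omega\times[0,\infty)$, with primitive $G(x,t)=\int_0^tg$, such that*
$$0\le g\le C_0(t+t^{p-1}),\qquad tg-2G\ge-a.$$
*Let $U\ge0$ satisfy $\langle U,v\rangle=\int g(x,U)v$ for all $v\in H$. Suppose there is a pointwise nondecreasing path $(u_\tau)_{0\le\tau\le1}$ in $H$, continuous in $L^2(\Omega)$, with $u_0=0$, $u_1=U$ and*
$$\tfrac12\|u_\tau\|^2-\int G(x,u_\tau)\le b\quad\text{for all }\tau.$$
*Then $\|U\|\le C\|U\|_2$, where $C$ depends only on $a,b,C_0,p,m,\Omega,\alpha,\mu$.*

*Proof.* Fix $\bar p\in(p,2^*)$. Let $W=g(x,U)/U$ where $U>0$, and $W=0$ elsewhere. Since $W\in L^{p/(p-2)}(\Omega)$, the quadratic form
$$Q(v)=\|v\|^2-\int Wv^2$$
is continuous on $H$.

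**Step 1: the energy splits into two nonnegative terms.** For $v\in X$ and $\varepsilon>0$, put $\varphi=v^2/(U+\varepsilon)\in H$. We have $U\varphi\le v^2$, and the pointwise Picone inequalities
$$\nabla U\cdot\nabla\varphi\le|\nabla v|^2,\qquad(U(x)-U(y))(\varphi(x)-\varphi(y))\le(v(x)-v(y))^2.$$
Therefore $\int WU\varphi=\langle U,\varphi\rangle\le\|v\|^2$. Letting $\varepsilon\to0$ and using density, we get $Q\ge0$ on $H$.

By (2.3) applied to $g$,
$$\Phi(x,t):=W(x)t^2-2G(x,t)+a\ge0\qquad\text{for }0\le t\le U(x).$$
Moreover $Q(u_\tau)+\int\Phi(x,u_\tau)\le B:=2b+a|\Omega|$. Hence
$$Q(u_\tau)\le B,\qquad\int\Phi(x,u_\tau)\le B.\tag{3.1}$$

**Step 2: the path is close to a path of potentials.** For $u\in H$, define $\hat u$ by $\langle\hat u,v\rangle=\int Wuv$ for all $v\in H$. The operator $Au=u-\hat u$ is self-adjoint, and $\langle Au,u\rangle=Q(u)\in[0,\|u\|^2]$. Thus $A^2\le A$, and
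$$\|u_\tau-\hat u_\tau\|^2\le Q(u_\tau)\le B.\tag{3.2}$$
Each $\hat u_\tau$ is a potential. So is $\hat u_{\tau'}-\hat u_\tau$ for $\tau'\ge\tau$. In particular, $\hat u_\tau$ is nondecreasing in $\tau$.

**Step 3: a capacity estimate.** Let $K\ge1$ and $\Lambda=4C_0K^{p-2}$, and let $E\subset\{W>\Lambda\}$ be measurable. For $t\le K$ we have $g(x,t)\le\Lambda t/2$. Hence on $E$ we have $U>K$, and $\Phi(x,t)\ge\Lambda t^2/2$ for $t\le K$.

By (3.1), (3.2) and the embedding into $L^p$, the set
$$Z_\tau=\big(E\cap\{K/8<u_\tau<K\}\big)\cup\{x\in\Omega:|u_\tau-\hat u_\tau|>K/8\}$$
has measure at most $\delta/4$. Here $\delta=C_1K^{-p}$, with $C_1>0$ independent of $\tau$, $K$ and $E$. We claim that
$$|E|\le C\delta^{1-2/\bar p}\operatorname{cap}E.\tag{3.3}$$

If $|E|\le\delta$, this follows from the Sobolev inequality $|E|^{2/\bar p}\le C\operatorname{cap}E$.

Otherwise, let $J=\lfloor|E|/\delta\rfloor\ge|E|/(2\delta)$. Take a Lipschitz nondecreasing function $\chi$ equal to $0$ on $[0,K/2]$ and to $1$ on $[K,\infty)$. The function $\tau\mapsto\int_E\chi(u_\tau)$ increases continuously from $0$ to $|E|$. Choose $0=\tau_0<\dots<\tau_J$ so that its value at $\tau_j$ is $j\delta$.

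For each $j\ge1$, the subset of $E$ on which $u_{\tau_{j-1}}<K$ and $u_{\tau_j}>K/2$ has measure at least $\delta$. Remove $Z_{\tau_{j-1}}\cup Z_{\tau_j}$ from it. There remains a set of measure at least $\delta/2$ on which
$$\hat u_{\tau_{j-1}}\le K/4,\qquad\hat u_{\tau_j}\ge3K/8.$$
The functions $w_j=\min(\hat u_{\tau_j}/K,e_E)$ form a nondecreasing sequence of potentials, and $w_j-w_{j-1}\ge1/8$ on this set. The Sobolev inequality and (2.2) give
$$cJ\delta^{2/\bar p}\le\sum_{j=1}^J\|w_j-w_{j-1}\|^2\le\|w_J\|^2\le\|e_E\|^2.$$
This proves (3.3).

Since $\bar p>p$, we can write $(p-2p/\bar p)/(p-2)=1+\kappa$ with $\kappa>0$. Then (3.3) becomes
$$|E|\le C\Lambda^{-1-\kappa}\operatorname{cap}E\qquad\text{for }E\subset\{W>\Lambda\},\ \Lambda\ge4C_0.\tag{3.4}$$

**Step 4: conclusion.** For $k\in\mathbb Z$, let $z_k=\min\big((U-2^{k-1})^+,2^{k-1}\big)$. By (2.1), $\sum_k\|z_k\|^2\le\|U\|^2$. The set $E_k=\{W>\Lambda,\ U>2^k\}$ has capacity at most $4^{1-k}\|z_k\|^2$. By (3.4),
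$$\int_{\{W>\Lambda\}}U^2\le\sum_k4^{k+1}|E_k|\le C\Lambda^{-1-\kappa}\|U\|^2.$$
Integrating in $\Lambda$, we obtain
$$\|U\|^2=\int WU^2\le\Lambda\|U\|_2^2+\int(W-\Lambda)^+U^2\le\Lambda\|U\|_2^2+C\Lambda^{-\kappa}\|U\|^2.$$
Choose $\Lambda\ge4C_0$ with $C\Lambda^{-\kappa}\le1/2$. ∎

### 3.2. Approximation

It suffices to find a nonnegative solution, since we may replace $f$ by $-f(x,-t)$. We therefore consider only $t\ge0$. Put $\nu=1-\lambda>0$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $\Lambda_n=Cn^{p-2}$, with $C>\nu$ so large that $2F\le\Lambda_nt^2$ for $t\le2n$. Let $\rho_n$ be a smooth probability density supported in $[1,1+1/n]$. Define
$$\tilde F_n=(1-\chi(t/n))F+\chi(t/n)\frac{\Lambda_nt^2}2,\qquad F_n(x,t)=\int_1^2\tau^{-2}\tilde F_n(x,\tau t)\rho_n(\tau)\,d\tau,$$
and let $\tilde f_n$ and $f_n$ be their derivatives in $t$. Then
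$$t\tilde f_n-2\tilde F_n=(1-\chi(t/n))\mathcal F+\tfrac tn\chi'(t/n)\big(\tfrac12\Lambda_nt^2-F\big)\ge-a.$$
Consequently, with $C$ independent of $n$,
$$tf_n-2F_n\ge-a,\qquad|f_n|\le\tfrac\nu2t+Ct^{p-1}.\tag{3.5}$$

We have $f_n=\Lambda_nt$ for $t\ge2n$. For a.e. $x$, $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly. Each $f_n$ is globally Lipschitz in $t$, uniformly in $x$, because $|\tilde f_n|\le C_nt$ and
$$\partial_tf_n(x,t)=-t^{-2}\int_0^\infty\tilde f_n(x,\xi)\rho_n'(\xi/t)\,d\xi.$$

By (3.5), and by (2.3) for $f_n$ when $t\ge1$, there is $C_2>0$ with $f_n\ge-C_2t$ for all $n$. Set $m=\nu+C_2$ and $g_n=f_n+C_2t$, and let $G_n$ be the primitive of $g_n$. The functions $g_n$ satisfy the hypotheses of Proposition 5 with uniform constants. For $u\ge0$, put
$$I_n(u)=\tfrac12\|u\|^2-\int G_n(x,u).$$

By (f1), (2.3) and monotone convergence, there is $\bar\tau>0$ with $\int F(x,\bar\tau)>\frac12\nu\bar\tau^2|\Omega|$. Regard numbers as constant functions. For all large $n$ we then have
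$$I_n(\bar\tau)<0,\qquad\max_{0\le\tau\le\bar\tau}I_n(\tau)\le b_0,$$
with $b_0$ independent of $n$.

### 3.3. Solutions joined to zero by increasing paths

Fix a large $n$, and let $\ell$ be a Lipschitz constant for $g_n$. For $u\ge0$, define $Tu\in H$ by
$$\langle Tu,v\rangle+\ell\int(Tu)v=\int(g_n(x,u)+\ell u)v\qquad(v\in H).$$
Then $T0=0$, and $T$ is Lipschitz from the $L^2$ norm to the $H$ norm. It preserves order, because $g_n+\ell t$ is nondecreasing and potentials are nonnegative. Testing with $Tu-u$ and using the Lipschitz bound for $g_n$ gives
$$I_n(Tu)\le I_n(u)-\tfrac12\|Tu-u\|^2.\tag{3.6}$$

In the norm $|u|_*^2=\|u\|^2+\ell\|u\|_2^2$, inequality (3.5) yields
$$|Tu|_*\le\Big(1-\frac\nu{2(m+\ell)}\Big)|u|_*+C|u|_*^{p-1}.$$
Thus $0$ attracts all nearby points. It follows that the sets
$$\{\tau:T^j\tau\to0\},\qquad\{\tau:I_n(T^j\tau)<0\text{ for some }j\}$$
are relatively open in $[0,\bar\tau]$. They are disjoint by (3.6), and they contain $0$ and $\bar\tau$ respectively. Hence some $\tau^*\in(0,\bar\tau)$ belongs to neither.

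Let $v_j=T^j\tau^*$. Then $I_n(v_j)\ge0$, so $\|v_{j+1}-v_j\|\to0$ by (3.6). No subsequence of $v_j$ tends to $0$.

Testing with $1$ gives
$$m\int v_j+o(1)=\int g_n(x,v_j)\ge(\Lambda_n+C_2)\int v_j-C_n.$$
Since $\Lambda_n+C_2>m$, the sequence $v_j$ is bounded in $L^1$. By interpolation,
$$\|v_{j+1}\|\le C_n\|v_j\|_2\le\tfrac12\|v_j\|+C_n'\|v_j\|_1.$$
So $v_j$ is bounded in $H$. By compactness of $T$, a subsequence converges in $H$ to a fixed point $U_n\ne0$. Thus $U_n\ge0$ solves the equation for $g_n$, and $0\le I_n(U_n)\le b_0$.

We now join $U_n$ to $0$. The path $\gamma(\tau)=T^j\tau$, $0\le\tau\le\tau^*$, is continuous and nondecreasing. It joins $0$ to $v_j$, with energy at most $b_0$.

Put $w=(\gamma(\tau)-U_n)^+$, so that $w\le|v_j-U_n|$. The functions $\gamma(\tau)-w$ and $U_n+w$ are the minimum and the maximum of $\gamma(\tau)$ and $U_n$. By (2.1),
$$I_n(\gamma(\tau)-w)+I_n(U_n+w)\le I_n(\gamma(\tau))+I_n(U_n).$$
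Since $U_n$ is a solution, $I_n(U_n+w)\ge I_n(U_n)-\frac\ell2\|w\|_2^2$. For large $j$ in the subsequence, the path $\min(\gamma(\tau),U_n)$ therefore has energy at most $b_0+1$.

Continue this path by the segment from $\min(v_j,U_n)$ to $U_n$. The segment lies within distance $\|v_j-U_n\|$ of $U_n$, so for large $j$ it also has energy at most $b_0+1$. Proposition 5 now gives
$$\|U_n\|\le C\|U_n\|_2,\qquad C\text{ independent of }n.\tag{3.7}$$

### 3.4. Passage to the limit

Suppose that $\|U_n\|\to\infty$ along a subsequence. By (3.7), we may assume that $U_n/\|U_n\|\to v\ne0$ in $L^2(\Omega)$ and a.e.

On $\{v>0\}$ we have $U_n\to\infty$. There, by (2.3),
$$2G_n(x,U_n)/U_n^2\ge(2F_n(x,t)-a)/t^2$$
for each fixed $t>0$ and all large $n$. By (f1), the left side tends to $+\infty$. Since $G_n\ge0$, Fatou's lemma gives $\|U_n\|^{-2}\int G_n(x,U_n)\to\infty$. This contradicts $I_n(U_n)\ge0$.

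Hence a subsequence of $U_n$ converges to some $U\ge0$, weakly in $H$, strongly in $L^p(\Omega)$ and a.e. in $\Omega$. By (3.5) and dominated convergence, $U$ solves (P). Finally, the equation for $U_n$ and (3.5) give
$$c\|U_n\|_p^2\le\mathcal E(U_n,U_n)+\tfrac\nu2\|U_n\|_2^2\le C\|U_n\|_p^p.$$
So $\|U_n\|_p$ is bounded away from zero, and $U\neq0$. ∎

## 4. Proof of Theorem 2

We build $f$ around a scaling family of radial solutions that converges to a singular solution. The family is modelled on the explicit solutions of Lin and Ni [LN]. Write $r=|x|$.

### The nonlinearity

Let $\delta>0$ be small, and put $\beta=\frac12+\delta$. A dot denotes $y\,d/dy$. For $y\ge0$, set
$$\zeta(y)=\min\{\delta\log(1+y),\beta\},\qquad P=\zeta(1-\zeta)+2(1-\zeta/\beta)\dot\zeta.$$
Let $y_*=e^{\beta/\delta}-1$. The function $P$ is Lipschitz, constant for $y\ge y_*$, and comparable to $\min(y,1)$.

On $(0,y_*)$ we have $0\le\ddot\zeta\le\dot\zeta\le\delta$ and
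$$\dot P=(1-2\zeta)\dot\zeta-\tfrac2\beta\dot\zeta^2+2(1-\zeta/\beta)\ddot\zeta.$$
Thus $P$ is nondecreasing while $\zeta\le\frac12-2\delta$. From then on, $|P-\frac14|\le C\delta$. With an absolute constant $C$, it follows that
$$|\dot P|\le C\delta,\qquad P(y)\le(1+C\delta)P(y')\quad\text{for }y\le y'.\tag{4.1}$$

Let $\theta:[0,2]\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,2]$. Let $\chi(t)=\min\{1,(1+\delta\log t)^+\}$. For a constant $T\ge1$ chosen below, define $f(x,t)=tW(r,|t|)$, where
$$W(r,t)=\theta(r)\Big[r^{-2}P(r^2t^{2/\beta})+\chi(t)\Big]+\delta\log^+\frac{r^\beta t}T.$$

The function $f$ is continuous, including at $r=0$. It satisfies (f0), and it satisfies (SC) with $p=2+2/\beta<6$.

For $r\le\varepsilon\le\frac12$ we have $W\ge c\min(t^{2/\beta},\varepsilon^{-2})$. For $r\ge\varepsilon$ we have $W\ge\delta\log^+(\varepsilon^\beta t/T)$. Hence $W\to\infty$ uniformly as $t\to\infty$.

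By (4.1), $2F\le(1+C\delta)tf$. Fix $\delta$, independently of $T$, so small that (AR$_\vartheta$) holds and
$$|W(r,t)-W(r,t')|\le\frac{|\log(t/t')|}{2r^2}\qquad(t,t'>0).\tag{4.2}$$

Since $f$ is odd, it suffices to exclude a solution $u\ge0$ with $u\ne0$. Suppose there is one. By subcritical elliptic regularity, $u\in W^{2,q}(\Omega)$ for every finite $q$, so $u\in C^1(\overline\Omega)$. By the strong maximum principle and Hopf's lemma, $u>0$ on $\overline\Omega$.

### Step 1: $u$ is radial

Let $u_h$ be $u$ composed with the rotation through the angle $h$ about the $i$-th axis. It is also a solution. Put $v_h=(u_h/u-1)/h$. As $h\to0$, $v_h$ converges uniformly to the component $Z_i$ of $Z=(x\times\nabla u)/u$.

Test the equation for $u_h$ with $uv_h$, test the equation for $u$ with $u_hv_h$, and subtract. By (4.2),
$$\int u^2|\nabla v_h|^2=\frac1h\int uu_h\big(W(r,u_h)-W(r,u)\big)v_h\le\frac{1+o(1)}2\int\frac{u^2v_h^2}{r^2}.$$
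Let $h\to0$ and sum over $i$. We obtain $Z\in H^1$ and
$$\int u^2|\nabla Z|^2\le\frac12\int\frac{u^2|Z|^2}{r^2}.$$
On the other hand, differentiating $x\cdot Z=0$ gives $Z_k=-x\cdot\partial_kZ$. So $|Z|^2\le r^2|\nabla Z|^2$. Therefore $Z=0$, and $u$ is radial.

For any positive radial $u$, put $\xi=-ru'/u$ and $y=r^2u^{2/\beta}$. Direct computation gives
$$-r^2\Delta u/u=r\xi'+\xi(1-\xi),\qquad ry'=2y(1-\xi/\beta).\tag{4.3}$$

### Step 2: the logarithmic term vanishes along $u$

Let $\varphi$ solve
$$\varphi'=-\zeta(r^2\varphi^{2/\beta})\varphi/r,\qquad\varphi(0)=1.$$
This equation is regular at $r=0$, and $\varphi$ is positive and decreasing on $[0,\infty)$. By (4.3), $r^2\varphi^{2/\beta}$ increases to $y_*$. Equivalently, $r^\beta\varphi$ increases to $w_*=y_*^{\beta/2}>1$.

Again by (4.3), each $\varphi_k(r)=k^\beta\varphi(kr)$, $k>0$, satisfies
$$-\Delta\varphi_k=r^{-2}P(r^2\varphi_k^{2/\beta})\varphi_k,\qquad r^\beta\varphi_k\le w_*.$$
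There is $k_0$ such that $\varphi_k\ge1$ on $[0,\frac12]$ for all $k\ge k_0$. We now fix $T=40(w_*+k_0^\beta)$. For $k\ge k_0$, the function $\varphi_k$ then solves $-\Delta\varphi_k+\varphi_k=f(x,\varphi_k)$ in $B_{1/2}$.

Since $f(x,u)\ge0$, the function $v=ru$ satisfies $v''\le v$. Hence
$$v(r)\le v(r_0)\cosh(r-r_0)+v'(r_0)\sinh(r-r_0)\qquad(r\ge r_0).$$

If $u(0)\le k_0^\beta$, take $r_0=0$. This gives $u\le2k_0^\beta$ on $[0,2]$.

Otherwise $u(0)=k^\beta$ for some $k>k_0$. The radial initial value problem has a unique solution, because $f$ is locally Lipschitz in $t$, uniformly in $x$. So $u=\varphi_k$ on $[0,\frac12]$. Both $v(\frac12)$ and $v'(\frac12)$ are then at most $2w_*$, and taking $r_0=\frac12$ gives $u\le18w_*$ on $[\frac12,2]$.

In both cases $r^\beta u\le T$ on $[0,2]$. Consequently
$$-\Delta u\le r^{-2}P(y)u\quad\text{in }B_2,\qquad\Delta u=u\quad\text{for }1\le r\le2.\tag{4.4}$$

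### Step 3: the Neumann condition fails

Let $d=\xi-\zeta(y)$. From (4.3), (4.4) and the definition of $P$, we get
$$(rd)'\le\frac{\xi+\zeta(y)+\frac2\beta\dot\zeta(y)}r\,(rd)\qquad\text{a.e.}$$
Here we set $\dot\zeta(y_*)=0$; this is harmless because $y'=0$ a.e. on $\{y=y_*\}$. The coefficient on the right is bounded, and $rd\to0$ as $r\to0$. By Gronwall's inequality, $d\le0$.

In particular $\xi(1)\le\beta<1$, so $v'(1)=u(1)(1-\xi(1))>0$. Since $v''=v$ on $[1,2]$,
$$4u'(2)=2v'(2)-v(2)=v(1)(2\sinh1-\cosh1)+v'(1)(2\cosh1-\sinh1)>0.$$
This contradicts $u'(2)=0$. ∎

## 5. Proof of Theorem 3

We return to $\langle u,v\rangle=\mathcal E(u,v)+\int uv$. The energy is
$$I(u)=\tfrac12\|u\|^2-\tfrac\lambda2\|u\|_2^2-\int F(x,u).$$
It need not be defined on all of $H$. On each $X_R$, however, it is the restriction of a $C^1$ functional on $H$, obtained by truncating the nonlinearity.

### 5.1. A Faber–Krahn inequality

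Put $\phi_j=1+\phi(2^{j/N})$ for $j\ge0$. If $\alpha>0$, then $\phi_j\asymp2^{2j/N}$. If $\alpha=0$, then $\phi_j\asymp\int_{[\sigma,1)}2^{2sj/N}d\mu(s)$. In both cases
$$\phi_{j+i}\ge c\,2^{2\sigma i/N}\phi_j\qquad(i,j\ge0).\tag{5.1}$$

**Lemma 6.** *If $w\in H$ and $|\{w\ne0\}|\le2^{-j}|\Omega|$, then $\phi_j\|w\|_2^2\le C\|w\|^2$.*

*Proof.* We first prove a Poincaré inequality due to Bourgain, Brezis and Mironescu [BBM]. Let $Q$ be a cube of diameter $d$, and put
$$\omega(h)=\int_{Q\cap(Q-h)}|w(x+h)-w(x)|^2dx.$$
Subdividing segments gives $\omega(h)\le n^2\omega(h/n)$. Hence
$$\int_{|h|<d}\omega\le n^{N+2}\int_{|h|<d/n}\omega.$$
Multiply by $n^{2s-3}$ and sum over $n\ge1$. Since $\sum n^{2s-3}\ge1/(2-2s)$, we obtain
$$\iint_{Q\times Q}|w(x)-w(y)|^2\le2(1-s)d^{N+2s}\iint_{Q\times Q}\frac{|w(x)-w(y)|^2}{|x-y|^{N+2s}}.$$
If $w$ vanishes on at least half of $Q$, the left side is at least $\frac12|Q|\int_Qw^2$.

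It suffices to prove the lemma for large $j$. The domain $\Omega$ is a finite union of bi-Lipschitz images of the unit cube. In each chart, divide the cube into equal cubes of side comparable to $2^{-j/N}$, large enough that $w$ vanishes on at least half of each. Summing over cubes and charts gives, uniformly in $s$,
$$2^{2sj/N}\|w\|_2^2\le C(1-s)\iint_{\Omega\times\Omega}\frac{|w(x)-w(y)|^2}{|x-y|^{N+2s}}.$$
If $\alpha=0$, integrate this over $[\sigma,1)$ with respect to $\mu$. If $\alpha>0$, use the ordinary Poincaré inequality on the same cubes instead. ∎

### 5.2. Subsolutions cannot reach the middle of a window

**Lemma 7.** *Assume (f0)–(f2), and assume that $f$ has windows. For every $B>0$ there are arbitrarily large $M$, each with some $\eta\in(0,1]$, with the following property. Suppose that $u\in X$ satisfies*
$$u\le(1+2\eta)M,\qquad\int(\mathcal F(x,u)+a)\le B/\eta,$$
*and $I'(u)v\le0$ for all $v\in X$ with $0\le v\le(u-M)^+$. Then $\sup u<(1+\eta)M$.*

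*Proof.* Take $M=M_k$. In cases (W1) and (W2), use the given $\eta$. In case (W3), let $\eta=M^{-\varepsilon_k}/24$. All limits below are taken as $k\to\infty$ and are uniform in $u$.

Let $A=\Omega\cap\{u>M\}$ and $S=(|\lambda|+|f(x,u)/u|)\mathbf 1_A$. For a nonnegative function $\psi$, define
$$\mathcal K(\psi)=\sum_{j\ge0}\frac{2^j}{\phi_j}\sup_{|E|\le2^{-j}|\Omega|}\int_E\psi.$$
This quantity is monotone and subadditive. By Hölder's inequality and (5.1),
$$\mathcal K(\psi)\le C_q\|\psi\|_q\qquad(q>q_0).\tag{5.2}$$

Suppose that $h\ge M$ and $|\{u>h\}|\le2^{-j}|\Omega|$. For $d>0$, test with $v=\min((u-h)^+,d)$. By Lemma 6 and (2.1),
$$c\,\phi_jd^2|\{u>h+d\}|\le\|v\|^2\le\langle u,v\rangle\le3Md\int_{\{u>h\}}S.$$
So $|\{u>h+d\}|\le2^{-j-1}|\Omega|$ when $d$ is $CM$ times the $j$-th term of $\mathcal K(S)$. Iterating from $h=M$ and $j=0$ gives
$$u\le h_\infty:=M(1+C\mathcal K(S))\quad\text{in }\Omega.$$
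Testing with $(u-h_\infty)^+$ shows that this bound holds in all of $\mathcal D$. It remains to prove that $\mathcal K(S)=o(\eta)$.

In cases (W1) and (W2), the bound on $\int(\mathcal F+a)$ gives $\int_A|f(x,u)/u|\le C$. On $A$ we have $f(x,u)/u\ge V(x,M_k)$, and $V(x,M_k)\to\infty$ a.e. Hence $|A|\to0$ in these two cases.

*Case (W1).* Let $\psi=uf(x,u)\mathbf 1_A\ge0$ and $Y=\max(1,\|\psi\|_\infty)$. On the window $\mathcal F\ge(1-2/\vartheta)tf$, so $\int\psi\le C$. By (5.1),
$$\mathcal K(\psi)\le C\sum_{2^j\le Y}\frac{2^j}{\phi_j}+CY\sum_{2^j>Y}\frac1{\phi_j}\le C\mathcal G(Y)=o(M^2).$$
Using (5.2), we conclude that $\mathcal K(S)\le|\lambda|\mathcal K(\mathbf 1_A)+M^{-2}\mathcal K(\psi)\to0$.

*Case (W2).* Here $\|S\|_q\le C$ and $|A|\to0$. Hence $\|S\|_{q_1}\to0$ for $q_0<q_1<q$, and (5.2) applies.

*Case (W3).* For $t\in[M,(1+2\eta)M]$, monotonicity gives $f(x,t)\ge2M$ and
$$F(x,t)\le F(x,M)+2\eta Mf(x,t)\le\Big(\frac1{2+24\eta}+2\eta\Big)tf(x,t)\le\Big(\frac12-2\eta\Big)tf(x,t).$$
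Thus $\mathcal F\ge4\eta\,tf$ and $f/t\ge2/3$ on the window. Therefore $\|S\|_1\le C\eta^{-2}M^{-2}$. By (SC), $\|S\|_\infty\le CM^{p-2}$.

Since $p<2^*$, we can choose $q$ with $q_0<q<p/(p-2)$. As $\eta=M^{-o(1)}$,
$$\|S\|_q^q\le C\eta^{-2}M^{(p-2)q-p}=o(\eta^q).$$
Now (5.2) completes the proof. ∎

### 5.3. Deformation between moving obstacles

From now on, assume the hypotheses of Theorem 3.

**Lemma 8.** *For all $R,c>0$ there is $R'\ge R$ with the following property. Let $-c\le c_1<c_2\le c$ and $\varepsilon>0$, and suppose that no bounded solution has energy in $[c_1,c_2]$. Then there is a continuous map*
$$h:[0,1]\times\{u\in X_R:I(u)\le c_2\}\to X_{R'}$$
*such that*
$$h(0,u)=u,\qquad I(h(t,u))\le I(u),\qquad I(h(1,u))\le c_1+\varepsilon,$$
*and $h(t,u)=u$ whenever $I(u)\le c_1$. If $f$ is odd, then $h$ can be chosen odd in $u$.*

*Proof.* **Setup.** Let $b=2c+1$ and $B=2c+a|\Omega|+6b$. Apply Lemma 7 to $f(x,t)$ and to $-f(x,-t)$, obtaining $M_\pm\ge R$ and $\eta_\pm$. If $f$ is odd, make the same choice for both signs. Put
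$$R'=3\max M_\pm,\qquad\kappa_\pm=\frac b{\eta_\pm M_\pm},\qquad y^0_\pm=(1+\eta_\pm)M_\pm,\qquad\pi(y)=\sum_\pm\kappa_\pm(y_\pm-y_\pm^0).$$
Let $Z$ be the set of $z=(u,y_+,y_-)\in H\times\mathbb R^2$ such that
$$-y_-\le u\le y_+,\qquad y_\pm\ge y_\pm^0,\qquad\pi(y)\le b,\qquad I(u)+\pi(y)\le c_2.$$
On $Z$ we have $y_\pm\le(1+2\eta_\pm)M_\pm\le R'$. Hence $Z$ is closed and bounded.

Let $g(x,t)=\lambda t+f(x,t)$ for $|t|\le R'$, extended continuously by constants in $t$. Extend $I$ from $X_{R'}$ to $H$ accordingly. The map $u\mapsto g(\cdot,u)$ is continuous on $L^2(\Omega)$. By the compact embedding, $I'$ is uniformly continuous on bounded subsets of $H$.

**A descent direction.** The functional
$$P_y(v)=\sum_\pm\kappa_\pm\big(\sup(\pm v)-y_\pm\big)^+$$
is convex and lower semicontinuous on $H$, and it is finite exactly on $X$. For $z\in Z$, let $w=w(z)$ be the unique minimizer of $\frac12\|v\|^2-\int g(x,u)v+P_y(v)$. It satisfies
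$$\langle w,v-w\rangle-\int g(x,u)(v-w)+P_y(v)-P_y(w)\ge0\qquad(v\in X).\tag{5.3}$$

Adding these inequalities for two points $z$ and $z'$ gives
$$\|w-w'\|^2\le\|g(\cdot,u)-g(\cdot,u')\|_2\|w-w'\|+2\sum_\pm\kappa_\pm|y_\pm-y'_\pm|.$$
So $w$ is continuous, and $w(Z)$ is relatively compact in $H$.

Inequality (5.3) with $v=w'$, together with its counterpart for $z'$, then shows that $z\mapsto P_y(w(z))$ is continuous. The functions $p_\pm(z)=(\sup(\pm w(z))-y_\pm)^+$ are lower semicontinuous, and $\kappa_+p_++\kappa_-p_-$ is continuous. Hence each $p_\pm$ is continuous.

Taking $v=u$ in (5.3) gives
$$I'(u)(w-u)+P_y(w)\le-\|w-u\|^2.\tag{5.4}$$
In particular, $P_y(w)$ is bounded on $Z$.

**Claim.** There is $d>0$ such that $\|w(z)-u\|\ge d$ whenever $z\in Z$ and $I(u)\ge c_1$.

Suppose not. By compactness, there is $z\in Z$ with $w(z)=u$ and $c_1\le I(u)\le c_2$. Then
$$I'(u)(v-u)+P_y(v)\ge0\qquad(v\in X).\tag{5.5}$$
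Call a sign *active* if $\sup(\pm u)=y_\pm$. Suppose that some sign is active, and choose an active sign with the smallest $\eta_\pm$. By symmetry, we may assume it is $+$.

Take $v=(1+t)u$ in (5.5), with $t>0$ small. This gives
$$-I'(u)u\le\sum_{\text{active}}\kappa_\pm y_\pm\le6b/\eta_+.$$
Therefore
$$\int(\mathcal F(x,u)+a)=2I(u)-I'(u)u+a|\Omega|\le B/\eta_+.$$
If $0\le\psi\le(u-M_+)^+$, then $P_y(u-\psi)=0$, so (5.5) gives $I'(u)\psi\le0$. Lemma 7 now yields $\sup u<y_+^0\le y_+$. This contradicts the assumption that $+$ is active.

So no sign is active. Then $P_y(u+t\psi)=0$ for every $\psi\in X$ and all small $|t|$. By (5.5) and density, $u$ is a bounded solution with energy in $[c_1,c_2]$. This contradiction proves the claim.

**The deformation.** Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,c_1]$ and to $1$ on $[c_1+\varepsilon,\infty)$. Writing $\chi$ for $\chi(I(u))$, define
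$$S_t(z)=\big(u+t\chi(w-u),\ y_++t\chi p_+,\ y_-+t\chi p_-\big),\qquad0\le t\le t_0\le1.$$
This map preserves the constraint $-y_-\le u\le y_+$, and it increases $\pi$ by $t\chi P_y(w)\ge0$.

Choose $t_0$ so small that this increase is at most $1$, and that $I+\pi$ decreases by at least $t\chi d^2/2$. This is possible by (5.4), the claim and the uniform continuity of $I'$.

If $\chi>0$, then $\pi(y)\le c_2-c_1\le b-1$ before the step. Hence $S_t$ maps $Z$ into $Z$. Since $\pi$ does not decrease, $I$ itself decreases by at least $t\chi d^2/2$.

Start from $(u,y^0_+,y^0_-)$ and concatenate $n$ such steps, where $nt_0d^2/2>2c$. The first component is the required homotopy. If $f$ is odd, the construction commutes with $(u,y_+,y_-)\mapsto(-u,y_-,y_+)$. ∎

### 5.4. Eigenfunctions and negative energies

Let $H_j$ be the span of the first $j$ eigenfunctions, with $H_0=\{0\}$. Let $H_j^\perp$ be its orthogonal complement in $H$. The spectral theorem for the compact form $\int uv$ gives $\lambda_j\to\infty$ and
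$$\|u\|^2\le\lambda_j\|u\|_2^2\ \text{ on }H_j\quad(j\geq1),\qquad\|u\|^2\ge\lambda_{j+1}\|u\|_2^2\ \text{ on }H_j^\perp.\tag{5.6}$$

Eigenfunctions are bounded, so $H_j\subset X$. To see this, let $u$ have eigenvalue $\lambda_j$, and put $v=(u-h)^+$ and $Y(h)=\|v\|_1$ for $h>0$. For some $\gamma>0$,
$$\|v\|^2\le\lambda_j(\|v\|_2^2+hY),\qquad\|v\|_2^2\le C|\{u>h\}|^\gamma\|v\|^2.$$
For large $h$ these give $\|v\|^2\le ChY$. Since $-Y'=|\{u>h\}|$ a.e., the Cauchy–Schwarz inequality then gives $Y\le Ch(-Y')^{1+\gamma}$. This forces $Y$, and hence $v$, to vanish at a finite $h$. The same argument applies to $-u$.

Next let
$$\mathcal N=\{u\in X:2I(u)+a|\Omega|<0\}.$$
By (2.3), the function $t\mapsto t^{-2}(2I(tu)+a|\Omega|)$ is nonincreasing on $(0,\infty)$. If $u|_\Omega\ne0$, it tends to $-\infty$, by (f1) and monotone convergence. Using continuity and compactness, we obtain:

**(N)** We have $t\mathcal N\subset\mathcal N$ for $t\ge1$. If $\Sigma\subset X_R$ is compact and none of its elements vanishes identically on $\Omega$, then $t\Sigma\subset\mathcal N$ for all large $t$.

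### 5.5. Proof of part 1

Suppose that $0$ is the only bounded solution. Let $d\ge0$ be the number of eigenvalues not exceeding $\lambda$, counted with multiplicity. We use two local facts.

**(a)** $I\le0$ on a small closed ball $\mathbb D\subset H_d$ centred at $0$. This follows from (5.6) and the equivalence of norms on $H_d\subset X$. One uses (f0) if $\lambda_d<\lambda$, and the sign condition on $F$ if $\lambda_d=\lambda$.

**(b)** For each $R'$ there are $\rho,\kappa>0$ such that $I(u)\ge\kappa\|u\|^2$ for all $u\in H_d^\perp\cap X_{R'}$ with $\|u\|\le\rho$. This follows from (5.6) and the bound $|F|\le\varepsilon t^2+C_{\varepsilon,R'}|t|^q$ for $|t|\le R'$, with any $q\in(2,2^*)$.

We first construct a continuous map $\Gamma$ from the sphere $S^d$ into some $X_R$. It will map one closed hemisphere homeomorphically onto $\mathbb D$, and it will have negative energy elsewhere.

If $d=0$, send the two points to $0$ and to a large constant. If $d\ge1$, we contract $\partial\mathbb D$ to a point in three stages.

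1. No point of $\partial\mathbb D$ is a solution. A finite partition of unity gives a continuous field $\xi$ on $\partial\mathbb D$, with values in a finite-dimensional subspace of $X$, such that $I'(u)\xi(u)<0$. By (a) and compactness, $I(u+t\xi(u))<0$ for all $u\in\partial\mathbb D$ and all small $t>0$.
2. No bounded solution has negative energy. By Lemma 8, the resulting compact set can be deformed, within $\{I<0\}$, to a compact set $\Sigma_0\subset\mathcal N$.
3. The normalized elements of $\Sigma_0$ form a compact subset of the unit sphere of $L^2(\Omega)$. So there is $e\in X$ whose restriction to $\Omega$ is nonzero and is not a negative multiple of the restriction of any element of $\Sigma_0$. Apply (N) to the union of the segments from $\Sigma_0$ to $e$. We can then dilate $\Sigma_0$ and contract it along the dilated segments, all within $\mathcal N$.

This homotopy defines $\Gamma$ on the second hemisphere.

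Extend $\Gamma$ to the closed ball $B^{d+1}$ by $\Gamma(tz)=t\Gamma(z)$, and fix $c>\max I\circ\Gamma\ge0$. Take $R'$ from Lemma 8. Then take $\rho,\kappa$ from (b), decreasing $\rho$ so that $\kappa\rho^2<c$. This order of choices is allowed because $R'$ depends only on $R$ and $c$.

Apply Lemma 8 with $c_1=\varepsilon=\kappa\rho^2/3$ and $c_2=c$. We obtain a continuous map $\Gamma_1:B^{d+1}\to X_{R'}$ that equals $\Gamma$ on $S^d$ and satisfies $I\circ\Gamma_1<\kappa\rho^2$.

Let $\Pi$ be the orthogonal projection onto $H_d$. By (b), the map
$$\Theta=\big(\Pi\Gamma_1,\ \|\Gamma_1-\Pi\Gamma_1\|-\rho\big):B^{d+1}\to H_d\times\mathbb R$$
has no zero.

Suppose that $\Theta$ maps a point of $S^d$ into the ray $\{0\}\times(-\infty,0)$. At that point $\Gamma\in H_d^\perp$, $\|\Gamma\|<\rho$ and $I(\Gamma)\le0$. By (b), $\Gamma=0$ there, so the point corresponds to the centre of $\mathbb D$. Near it, $\Theta$ is the map $u\mapsto(u,-\rho)$.

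For $d\ge1$, the restriction of $\Theta/|\Theta|$ to $S^d$ therefore has degree $\pm1$. For $d=0$, $\Theta$ has opposite signs at the two endpoints. In both cases $\Theta$ must vanish somewhere in $B^{d+1}$, a contradiction. ∎

### 5.6. Proof of part 2

Suppose that all bounded solutions have energy less than some $c_1>0$. By (SC),
$$I(u)\ge\tfrac12\|u\|^2-C\|u\|_p^p-C.$$
By (5.6) and interpolation, $\|u\|_p\le o(1)\|u\|$ on $H_j^\perp$ as $j\to\infty$. Choosing first $\rho$ and then $j$ large, we get
$$I>c_1+1\quad\text{on }X\cap H_j^\perp\cap\{\|u\|=\rho\}.\tag{5.7}$$

By (N), $I<0$ on the boundary of some ball $\mathbb B\subset H_{j+1}$ centred at $0$ with radius greater than $\rho$. Lemma 8 gives an odd continuous map $\Gamma:\mathbb B\to X$ that is the identity on $\partial\mathbb B$ and satisfies $I\circ\Gamma\le c_1+1$.

The set $O=\{u\in\mathbb B:\|\Gamma(u)\|<\rho\}$ is a bounded symmetric open neighbourhood of $0$ in $H_{j+1}$. By the Borsuk–Ulam theorem, $\Gamma(u)\in H_j^\perp$ for some $u\in\partial O$. At this point $\|\Gamma(u)\|=\rho$, which contradicts (5.7). ∎
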